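# Evolutionary Stability and Dynamic Instability in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The evolutionarily stable strategy (ESS) is the central solution concept of evolutionary game theory. Its classical dynamic justification is that every ESS of a matrix game is asymptotically stable under the replicator dynamics. For the other standard dynamics, in which agents may adopt unused strategies, the corresponding theorems assume that the ESS is interior or regular. In this paper, we settle the general case and find that the answer depends on the dynamics. We prove that every ESS of a matrix game is asymptotically stable under the Brown–von Neumann–Nash dynamics, the best response dynamics, and a family interpolating between them. Under the Smith dynamics, the same statement holds if and only if there are at most three strategies. We construct a $4\times4$ game whose unique Nash equilibrium is a pure ESS that resists invasions of every size and is nevertheless unstable. We conclude by showing that the positive result does not extend to three-player contests.

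## 1 Introduction

Relating static solution concepts to the behavior of adaptive agents is a basic problem in game theory, mathematical biology, and multiagent learning. The best-known success of this program concerns the ESS of Maynard Smith and Price (1973). Taylor and Jonker (1978) showed that a *regular* ESS is asymptotically stable under the replicator dynamics. Hofbauer, Schuster and Sigmund (1979) and Zeeman (1980) then removed the regularity assumption. This raises a natural question: is every ESS also stable when agents evaluate strategies directly, instead of imitating one another?

The three standard models of such behavior are the best response (BR) dynamics (Gilboa and Matsui, 1991), the Brown–von Neumann–Nash (BNN) dynamics (Brown and von Neumann, 1950), and the Smith dynamics (Smith, 1984). Hofbauer (2000) proved that an interior ESS is globally stable under BR and BNN. Hofbauer and Sandholm (2009) proved convergence of all three dynamics in stable games, a class that includes every matrix game with an interior ESS. On the boundary of the simplex, Sandholm (2010) proved that a regular ESS is asymptotically stable under all three. Zusai (2018, 2020) extended this approach to further dynamics and supplied a missing invariance argument.

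These results leave out precisely the situation for which the second ESS condition was designed at a pure strategy: a mutant that is absent from the population does as well against the resident as the resident itself. Regularity excludes such mutants. To our knowledge, it has remained open whether an arbitrary ESS is stable under all three dynamics.

In this paper, our main contribution is a complete answer for matrix games. Every ESS is asymptotically stable under BNN and BR (Theorem 4.2). Under the Smith dynamics, and under a broad class of pairwise comparison dynamics, every ESS is stable when there are at most three strategies, but an ESS can be unstable when there are four or more (Proposition 4.3 and Theorem 4.5). In our counterexample, every group of mutants earns strictly less on average than the resident. Even so, three mutants take turns in a cycle that amplifies an arbitrarily small invasion to a fixed size, and the population never returns to the ESS.

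The paper is organized as follows. Section 2 fixes notation, and Section 3 explains what changes when regularity is dropped. Section 4 proves the main results. Section 5 turns to strict equilibria and nonlinear games, and Section 6 concludes.

## 2 Preliminaries

We begin with the games and dynamics that we study.

### 2.1 Game Theory

Let $\Delta$ be the simplex of mixed strategies over $n$ pure strategies, with vertices $e_i$. A *population game* is a $C^1$ payoff map $F:\Delta\to\mathbb R^n$, and a *matrix game* has $F(x)=Ax$. The vector of *excess payoffs* is
$$\hat F(x)=F(x)-(x\cdot F(x))\mathbf 1 .$$
A state $p$ is a Nash equilibrium if $\hat F(p)\le0$.

**Definition 2.1.** A Nash equilibrium $p$ of a matrix game is an *ESS* if $p\cdot Aq>q\cdot Aq$ for every best reply $q\ne p$ to $p$. It is *regular* if, in addition, every pure best reply to $p$ lies in the support of $p$.

We call $p$ *globally superior* if $p\cdot F(x)>x\cdot F(x)$ for all $x\neq p$. In a matrix game, such a state is an ESS and is the only Nash equilibrium.

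### 2.2 Evolutionary Dynamics

Write $[r]_+=\max\{r,0\}$. For $1\le\alpha<\infty$, the *$\alpha$-BNN dynamics* (see Hofbauer, 2000) are
$$\dot x_i=k_i-x_i\sum_jk_j,\qquad k_i=[\hat F_i(x)]_+^{\alpha}.$$
The case $\alpha=1$ is BNN. We let $\alpha=\infty$ stand for the BR dynamics. Their solutions are the absolutely continuous paths satisfying $\dot x=d-x$ almost everywhere, for some best reply $d$ to $x$.

The *pairwise comparison dynamics* with protocol $\varphi$ are
$$\dot x_i=\sum_jx_j\,\varphi(F_i-F_j)-x_i\sum_j\varphi(F_j-F_i).\tag{1}$$
We call $\varphi$ *admissible* if it is nondecreasing, is $\Lambda$-Lipschitz for some $\Lambda\ge1$, vanishes on $(-\infty,0]$, and satisfies $\varphi(r)\ge r$. The Smith dynamics correspond to $\varphi(r)=[r]_+$.

A state is *Lyapunov stable* if all solutions that start sufficiently near it stay near it, and *unstable* otherwise. It is *asymptotically stable* if, moreover, these solutions converge to it.

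## 3 From Regular ESS to Arbitrary ESS

Fix a Nash equilibrium $p$, and let $\mathcal B$ be its set of pure best replies. The directions from $p$ toward its best replies form the cone
$$\mathcal C=\Big\{z:\ \sum_iz_i=0,\ \ z_i\ge0\text{ if }p_i=0,\ \ z_i=0\text{ if }i\notin\mathcal B\Big\}.$$
Every ESS of a matrix game satisfies
$$z\cdot DF(p)z<0\qquad\text{for all }z\in\mathcal C\setminus\{0\}.\tag{2}$$
Indeed, $q=p+tz$ is a best reply to $p$ for small $t>0$, and $(p-q)\cdot Aq=-t^2z\cdot Az$.

For a regular ESS, $\mathcal C$ is a subspace and (2) is a definiteness condition. The known stability proofs apply this condition to the velocity $\dot x$. In general, (2) is only a copositivity condition, and $\dot x$ need not be close to $\mathcal C$, since some mutants may grow while others decline.

This is where the dynamics differ. Under BNN and BR, all strategies are abandoned at the same rate, so $\dot x$ is proportional to a vector of $\mathcal C$ minus the small vector $x-p$. Under the Smith dynamics, different mutants can be abandoned at very different rates.

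## 4 Analysis of Evolutionary Dynamics near an ESS

We consider three cases: (I) the BNN and BR dynamics, (II) pairwise comparison with at most three strategies, and (III) pairwise comparison with at least four.

### 4.1 Case I: The BNN and Best Response Dynamics

Fix $\alpha\in[1,\infty]$, and let $p$ be a Nash equilibrium satisfying (2). Put $h(d)=\|d\|_{1+1/\alpha}$ and
$$N(x)=\max_{d\in\Delta}\frac{d\cdot\hat F(x)}{h(d)}=\big\|[\hat F(x)]_+\big\|_{1+\alpha}.\tag{3}$$
By the equality case of Hölder's inequality, the dynamics take the form
$$\dot x=\lambda(x)(d-x),\qquad d\text{ a maximizer in (3)}.$$
Here $\lambda=\sum_jk_j$ for finite $\alpha$, and $\lambda=1$ for BR. Every maximizer is supported on $\{i:\hat F_i(x)\ge0\}$. For $x$ near $p$, it is therefore supported on $\mathcal B$, and $d-p\in\mathcal C$.

Up to a power, $N$ is the Lyapunov function that Hofbauer (2000) used for an interior ESS. We subtract from it the value of the candidate $d=p$ in (3), and set
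$$G(x)=N(x)-\frac{p\cdot\hat F(x)}{h(p)}\ge0,\qquad L(x)=G(x)+c|x-p|^2 .$$
Here $|\cdot|$ is the Euclidean norm, and $c>0$ is chosen using (2) so that $\beta\cdot DF(x)\beta\le-2c|\beta|^2$ for all $\beta\in\mathcal C$ and all $x$ near $p$. The subtraction cancels the one term in the derivative of $N$ that (2) does not control.

**Lemma 4.1.** *For all $x$ near $p$ and every maximizer $d$ in (3),*
$$E(x,d):=\Big(\frac d{h(d)}-\frac p{h(p)}\Big)\cdot D\hat F(x)(d-x)+2c\,(x-p)\cdot(d-x)\le-\tfrac12L(x).$$

*Proof.* Write $z=x-p$, $\beta=d-p$, $\xi=d-x=\beta-z$, and $D=DF(x)$. Let $\theta=1/h(d)$ and $\theta_0=1/h(p)$. Then $1\le\theta\le n$ and $\theta-\theta_0=O(|\beta|)$. Since
$$D\hat F(x)\xi=D\xi-\big(d\cdot\hat F(x)+x\cdot D\xi\big)\mathbf 1,$$
the first term of $E$ equals
$$\theta\,\beta\cdot D\xi-(\theta-\theta_0)\big(z\cdot D\xi+d\cdot\hat F(x)\big).$$
Both $d$ and $p$ are best replies to $p$, so $\beta\cdot F(p)=0$. As $x\to p$, this gives
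$$\beta\cdot F(x)=O(|\beta||z|),\qquad\beta\cdot Dz=\beta\cdot F(x)+o(|\beta||z|),$$
uniformly in $d$. Moreover, $G(x)=\theta_0\,\beta\cdot F(x)+(\theta-\theta_0)\,d\cdot\hat F(x)$. Substituting, the first term of $E$ becomes
$$-G(x)+\theta\,\beta\cdot D\beta-(\theta-\theta_0)\big(\beta\cdot F(x)+z\cdot D\xi\big)+o(|\beta||z|).$$
The third summand is $O(|\beta|^2|z|+|\beta||z|^2)$. Hence this expression is at most $-G(x)-2c|\beta|^2+o(1)(|\beta|^2+|z|^2)$. The second term of $E$ is $2c\,z\cdot(\beta-z)\le c|\beta|^2-c|z|^2$. Adding the two bounds, we obtain $E\le-G(x)-\frac c2|z|^2\le-\frac12L(x)$ near $p$. ∎

**Theorem 4.2.** *Let $p$ be a Nash equilibrium of a population game that satisfies (2). Then $p$ is asymptotically stable under the $\alpha$-BNN dynamics for every $\alpha\in[1,\infty]$. In particular, every ESS of a matrix game is asymptotically stable under BNN and BR.*

*Proof.* The function $L$ is Lipschitz, vanishes at $p$, and is at least $c|x-p|^2$. If $x$ is a Nash equilibrium near $p$, then $d=x$ is a maximizer in (3) and $E(x,x)=0$. Lemma 4.1 then forces $x=p$. Thus the continuous function $\lambda$ is positive on a punctured neighborhood of $p$.

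Consider a solution near $p$, and a time $t$ at which $x(\cdot)$ and $N(x(\cdot))$ are differentiable and $\dot x=\lambda(d-x)$. Almost every $t$ has these properties. For this fixed $d$, the function $t'\mapsto N(x(t'))-d\cdot\hat F(x(t'))/h(d)$ is nonnegative and vanishes at $t$, so its derivative there is zero. Consequently,
$$\dot L=\lambda(x)E(x,d)\le-\tfrac12\lambda(x)L\qquad\text{almost everywhere}.$$
Small sublevel sets of $L$ around $p$ are therefore forward invariant, which gives Lyapunov stability. If $L$ decreased to a positive limit in such a set, $\lambda$ would be bounded away from zero along the solution, contradicting the last inequality. ∎

### 4.2 Case II: Pairwise Comparison with at Most Three Strategies

In small games, a copositive form that is not definite has a simple sign pattern, which we can treat directly.

**Proposition 4.3.** *In a matrix game with $n\le3$, every ESS is asymptotically stable under (1), for every admissible $\varphi$.*

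*Proof.* Suppose first that $A$ is negative definite on the tangent space $V$ of the face spanned by $\mathcal B$. Here the argument of Sandholm (2010) applies, and we repeat it because $p$ need not be regular. Let $\Phi(r)=\int_0^r\varphi$ and $\Psi_i=\sum_j\Phi(F_j-F_i)$. Let $\Psi=\sum_ix_i\Psi_i$ be the function of Smith (1984) and Hofbauer and Sandholm (2009), which vanishes exactly at Nash equilibria. Then
$$\dot\Psi=\dot x\cdot A\dot x+\sum_{i,j}x_i\,\varphi(F_j-F_i)(\Psi_j-\Psi_i).$$
The double sum is negative except at Nash equilibria, because $F_j>F_i$ implies $\Psi_j<\Psi_i$.

Let $m=\sum_{i\notin\mathcal B}x_i$. Near $p$, every strategy in $\mathcal B$ beats every other strategy by a fixed margin. Hence $\dot m\le-c'm$ for some $c'>0$, and $\dot x$ is within $O(m)$ of $V$, so that $\dot x\cdot A\dot x\le O(m)$. As shown in the proof of Theorem 4.2, $p$ is an isolated equilibrium. Thus $\Psi+C'm$ is a strict Lyapunov function near $p$ for large $C'$.

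If at most one pure best reply is unused, then $V=\mathcal C\cup-\mathcal C$, and (2) gives the required definiteness. It remains to treat $n=3$, with $p=e_0$ pure and both other strategies being best replies. Let $v=(x_1,x_2)$. Then $y_i:=F_0-F_i=(Mv)_i$ for a $2\times2$ matrix $M$ with $v\cdot Mv>0$ for all nonzero $v\ge0$. There are three possibilities.

- If $M_{12},M_{21}\le0$, then $M$ is positive definite and the first part applies.
- If $M_{12},M_{21}\ge0$, then $y\ge0$. The function $v_1+v_2$ has derivative $-\sum_iv_i\varphi(y_i)<0$ for $v\neq0$.
- Otherwise we may assume $M_{21}<0<M_{12}$. Then $y_1>0$ for $v\ne0$, and $y_2=M_{22}(v_2-kv_1)$ for some $k>0$. Where $v_2\ge kv_1$, the sum $v_1+v_2$ strictly decreases as before. Where $v_2\le kv_1$, we have $y_2\le0<y_1$, so $\dot v_1\le-v_1\varphi(y_1)<0$. Hence $\max\{v_1+v_2,(1+k)v_1\}$ is a strict Lyapunov function. ∎

### 4.3 Case III: Pairwise Comparison with Four or More Strategies

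We will first define the game, then follow a solution through one cycle, and finally iterate.

#### 4.3.1 The Game

Number the strategies $0,1,2,3$. For a large parameter $K$, let
$$A=-\begin{pmatrix}0&0&0&0\\0&1&1+K&1\\0&1-K&1&1+K^4\\0&1+K^3&1&1\end{pmatrix}.$$
For $\eta\ge0$, let $A_\eta$ be obtained by subtracting $\eta$ from every entry of the last three rows. The counterexample is $A=A_0$, and positive $\eta$ is used in Section 5.

Write $x=(x_0,a,b,s)$, and let $T=a+b+s$ be the mass of mutants. The *costs* $y_i=-(A_\eta x)_i$ are $y_0=0$ and
$$y_1=T+\eta+Kb,\qquad y_2=T+\eta-Ka+K^4s,\qquad y_3=T+\eta+K^3a .$$
The state $e_0$ is globally superior, since for $T>0$,
$$(e_0-x)\cdot A_\eta x=T(T+\eta)+K^4bs+K^3as>0 .$$

The mechanism of instability is as follows. Once strategy 3 is rare, a mass $a$ of strategy 1 draws a mass of order $Ka$ from the resident into strategy 2. Strategy 1 then declines, which lets strategy 3 appear. This makes strategy 2 so costly that a fixed fraction of its users move to strategy 1, and the cycle restarts at a larger scale.

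We write (1) as $\dot x_i=I_i-r_ix_i$, with inflow $I_i=\sum_jx_j\varphi(y_j-y_i)$ and exit rate $r_i=\sum_j\varphi(y_i-y_j)$. We will repeatedly use three immediate facts.

- **(a)** $y_i\le r_i\le3\Lambda\,(y_i-\min_jy_j)$.
- **(b)** If $y_i\ge y_j$, then $r_j\le r_i\le r_j+4\Lambda(y_i-y_j)$.
- **(c)** If all costs are nonnegative, then $\dot T\le0$.

#### 4.3.2 Amplification over One Cycle

Set $C=200\Lambda$ and $\varepsilon=K^{-3}$. In the rest of this section, $O(\cdot)$ and $o(\cdot)$ refer to $K\to\infty$, with bounds that depend only on $\Lambda$.

**Lemma 4.4.** *Let $K$ be sufficiently large in terms of $\Lambda$. Suppose that at time $t_0$ we have $a>0$ and $b+s\le Ca$. Put $\mu=\min\{a(t_0),\varepsilon\}$, and assume $\eta\le\mu/2$. Then there is a time $t_5>t_0$ at which $b+s\le Ca$ and $a\ge2\mu$. On $[t_0,t_5]$ we have $T\ge\mu/2$, and $b=Ka/2$ at some time in this interval.*

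*Proof.* There are five steps, and Step $j$ ends at time $t_j$. In each step we list standing inequalities that hold at its start, and derive estimates valid while they hold. These estimates prevent the standing inequalities from failing before the step ends.

In Steps 1 and 2, primes denote derivatives in the clock $d\tau=a\,dt$. In Steps 3 and 4, they refer to the clock $d\sigma=Kb\,dt$. Each clock has speed bounded away from zero while it is in use, so a bounded clock duration means a finite real duration.

**Step 1: Strategies 2 and 3 decline.** This step runs until $s\le a/K$, and is skipped if that already holds. Let $R=b+s$. The standing inequalities are $R\le2Ca$ and $a\ge\mu/2$.

We have $y_2,y_3\ge K^3a/2$ and $0<y_1=O(K)a$. Thus strategies 2 and 3 receive nothing from strategies 0 and 1, and
$$\big(\log(R/a)\big)'\le-K^3/4,\qquad(\log a)'\ge-O(K).$$
The ratio $R/a$ starts at most $C$ and exceeds $1/K$ during the step. So the step has $\tau$-length $O(K^{-3}\log K)$. It ends with $s\le a/K$ and $b\le Ca$, and $a\ge(1-o(1))\mu$ throughout.

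**Step 2: Strategy 2 is drawn from the resident.** This step runs until $b=Ka/2$. The standing inequalities are $s\le a/K$ and $a\ge\mu/2$.

We have $T+\eta\le5Ka/8$, $y_1\le K^2a$, $y_2\ge-Ka$, and $y_3-y_2\ge Ka$. Hence strategy 3 is the most costly, $I_3=0$, and (a) gives
$$(s/a)'\le-\tfrac12K^3\,(s/a),\qquad(\log a)'\ge-O(K^2).\tag{4}$$
Within $\tau$-length $O(K^{-3}\log K)$, either the step ends or $K^3s\le a/4$. Over this period, $a$ stays above $(1-o(1))a(t_1)$.

The step cannot end while $K^3s\ge a$. Indeed, $y_2\ge0$ up to that point, so (c) gives $b\le T(t_1)\le2(C+2)a<Ka/2$.

Once $K^3s\le a/4$, this inequality persists by (4), and $y_2\le-Ka/8$. Then $r_2=0$ and
$$\dot b\ge(x_0+a)Ka/8 .$$
Consider any interval in this last period on which $a\le\varepsilon$. There $x_0+a\ge1/2$, so $b'\ge K/16$, while $b\le K\varepsilon/2$. The interval therefore has $\tau$-length at most $8\varepsilon$. By (4), $a$ falls on it by a factor no smaller than $\exp(-O(K^2\varepsilon))=1-o(1)$.

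It follows that $a\ge(1-o(1))\mu$ throughout the step. Since $\dot b\ge Ka^2/8$ in the last period, the step ends in finite time, with
$$b=Ka/2\ge K\mu/4,\qquad K^3s\le a .$$

**Step 3: Strategy 1 declines.** Introduce $u=K^2a/b$ and $w=K^3s/b$, so that
$$\frac{y_1-y_3}{Kb}=1-u,\qquad\frac{y_2-y_1}{Kb}=w-1-\frac u{K^2}.$$
At time $t_2$ we have $u=2K$ and $w\le2/K$. Let $\delta=K^{-2/3}$. This step runs until $u=1-\delta$. The standing inequalities are $u\le3K$, $w\le1/(8\Lambda)$, and $b\ge b(t_2)/2$.

We have $T+\eta\le2b$, and strategy 2 is the cheapest mutant. Hence
$$r_2=\varphi(y_2)\le\Lambda(w+2/K)Kb,\qquad r_1\ge Kb,\qquad r_3\ge r_2,$$
$$I_1=s\,\varphi(y_3-y_1)\le\Lambda wab,\qquad I_3=a\,\varphi(y_1-y_3)\le\Lambda Kab\,[1-u]_+ .$$
These bounds give
$$(\log u)'\le-\tfrac12,\qquad w'\le\Lambda Ku[1-u]_+,\qquad(\log b)'\ge-\Lambda(w+2/K).$$
The period with $u\ge1$ has $\sigma$-length at most $2\log(2K)$, and $w\le2/K$ during it. The period with $1-\delta\le u\le1$ has $\sigma$-length at most $4\delta$, and during it $w\le2/K+4\Lambda K\delta^2=o(1)$. Thus the step ends with $w=o(1)$, and $b\ge(1-o(1))b(t_2)$ throughout.

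**Step 4: Strategy 3 takes off.** Let $\zeta=s/a=w/(Ku)$, which is $o(1/K)$ at time $t_3$. This step runs until $\zeta=4/K$. The standing inequalities are $1/2\le u\le1-\delta/2$ and $b\ge b(t_2)/2$.

We have $a\le b/K^2$, $w\le4$, and $T+\eta\le2b$. All costs lie in $[0,5Kb]$, and $y_1-y_3\ge\delta Kb/2$. Therefore $r_1\ge r_3$, and
$$I_1=b\,\varphi(y_2-y_1),\qquad I_3=a\,\varphi(y_1-y_3)+b\,\varphi(y_2-y_3)\ge\tfrac12\delta Kab+I_1 .$$
It follows that
$$\dot\zeta=\frac{I_3-\zeta I_1}{a}+\zeta(r_1-r_3)\ge\frac{\delta Kb}2+\frac{I_1}{2a}.\tag{5}$$
In particular, the step has $\sigma$-length at most $8/(K\delta)=o(1)$. By (b) and (5),
$$\frac d{dt}\log u\le\frac{I_1}a+r_2-r_1\le\frac{I_1}a+4\Lambda\frac{I_1}b\le\frac{2I_1}a\le4\dot\zeta .$$
So $u\le(1-\delta)e^{16/K}<1-\delta/2$.

For lower bounds, note that every $r_i$ is $O(Kb)$ and that $I_2\le ar_1+sr_3$. Hence $(\log u)'$ and $(\log b)'$ are at least $-O(1)$. Thus $u\ge1-o(1)$ and $b\ge(1-o(1))b(t_2)$ throughout. At time $t_4$ we have $w=4u\ge3$. Writing $\bar b=b(t_4)\ge K\mu/8$, we obtain
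$$Ks=4a,\qquad K^3s\ge3\bar b,\qquad T+\eta\le2\bar b .$$

**Step 5: Strategy 2 is abandoned.** This step runs until $b=\bar b/2$. The standing inequalities are $Ks\ge3a$, $K^3s\ge2b$, and $T+\eta\le3\bar b$. They imply $T+\eta\le6b$ and
$$y_2-y_3\ge\tfrac12K^4s,\qquad y_2-y_1\ge\tfrac14K^4s,\qquad y_2\le2K^4s .$$
So all mutant costs are positive, $I_2=0$, and $T$ is nonincreasing.

Put $f=K^4bs$. Since $y_3=O(K^3)b$, $y_1=O(K)b$ and $a\le Ks/3$, fact (a) gives $sr_3=O(f/K)$ and $ar_1=O(f/K^2)$. Therefore
$$-6\Lambda f\le\dot b\le-\tfrac12f,\qquad\dot s\ge\tfrac14f,\qquad\tfrac18f\le\dot a\le br_2+sr_3\le7\Lambda f .$$
Thus $s$ and $Ks-3a$ increase while $b$ decreases, which preserves the standing inequalities. The step ends in finite time because $f\ge K^4s(t_4)\bar b/2$.

Finally, $\dot a\ge-\dot b/(48\Lambda)$ gives
$$a(t_5)\ge\frac{\bar b}{96\Lambda}\ge\frac{K\mu}{768\Lambda}\ge2\mu,\qquad b(t_5)+s(t_5)\le2\bar b\le Ca(t_5).$$
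We have $T\ge a\ge\mu/2$ in Steps 1 and 2, and $T\ge b\ge K\mu/16$ afterwards. ∎

We can now state the result for Case III.

**Theorem 4.5.** *Let $\varphi$ be admissible, let $K$ be sufficiently large, and let $0\le\eta\le\varepsilon/2$. In the game $A_\eta$, every solution of (1) that starts with $a>0$, $a\ge2\eta$ and $b+s\le Ca$ satisfies*
$$\liminf_{t\to\infty}T(t)\ge\varepsilon/2 .$$
*In particular, the globally superior ESS $e_0$ of $A$ is unstable. For every $n\ge4$, some $n\times n$ matrix game has an ESS that is unstable under (1).*

*Proof.* Apply Lemma 4.4 repeatedly. Successive values of $\mu$ satisfy $\mu_{k+1}\ge\min\{2\mu_k,\varepsilon\}$. So the hypothesis on $\eta$ persists, and $\mu_k=\varepsilon$ for large $k$.

The cycles cannot accumulate at a finite time. The limiting state would satisfy both $b+s\le Ca$ and $b=Ka/2$, which forces $T=0$ and contradicts the lower bound on $T$. Hence $T\ge\varepsilon/2$ for all large $t$. For $\eta=0$, the permitted initial states include $(1-m)e_0+me_1$ for arbitrarily small $m>0$.

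For $n>4$, add strategies whose payoffs are always lower than those of the original four. Then $e_0$ remains an ESS, and the original simplex is invariant with the same dynamics. ∎

## 5 Linking the Results to Other Stability Notions

We now ask whether the instability is visible in generic games, and whether Theorem 4.2 needs its first-order hypothesis.

### 5.1 Evolutionary Stability versus Strict Equilibrium

For $\eta>0$, the state $e_0$ is a strict equilibrium of $A_\eta$, and is therefore asymptotically stable under (1). It is also globally superior, so it resists invasions of every size in the static sense. Yet for $\eta\le\varepsilon/2$, Theorem 4.5 shows that an invasion of strategy 1 of size $2\eta$ is never repelled.

Now fix such an $\eta$, much smaller than $\varepsilon$. Strictness and global superiority of $e_0$ persist under perturbations of the matrix that are small compared with $\eta$. By continuous dependence, so does the growth of this invasion to size $\varepsilon/4$. Amplification by an arbitrarily large factor thus occurs on open sets of games with a strict, globally superior equilibrium.

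### 5.2 Evolutionary Stability in Nonlinear Games

For nonlinear payoffs, an ESS is usually defined by superiority over all nearby states. This does not imply (2), and it is not enough for Theorem 4.2. The example below uses the classical outward spiral of an unfavorable Rock–Paper–Scissors game (see Hofbauer and Sigmund, 2003).

**Proposition 5.1.** *There is a symmetric three-player game with four strategies in which a globally superior pure strategy is unstable under both BNN and BR.*

*Proof.* Let
$$Z=\begin{pmatrix}0&-2&1\\1&0&-2\\-2&1&0\end{pmatrix},\qquad\hat Z(q)=Zq-(q\cdot Zq)\mathbf 1 .$$
The only Nash equilibrium of $Z$ is uniform, and $z\cdot Zz=|z|^2/2$ whenever $\sum_iz_i=0$. By compactness, there is $\kappa\in(0,1/96)$ such that $\max_i\hat Z_i(q)\le3\kappa$ implies $\min_iq_i\ge1/4$.

Write $x=(x_0,v)$, $T=v_1+v_2+v_3$, and $q=v/T$. Define
$$F_0=0,\qquad F_i=T(Zv)_i-v\cdot Zv-\kappa T^2\quad(i=1,2,3).$$
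These payoffs are quadratic forms in $x$, so they arise from a symmetric three-player game. Since $x\cdot F(x)=-\kappa T^3$, the state $e_0$ is globally superior. The excess payoffs are $\hat F_0=\kappa T^3$ and $\hat F_i=T^2g_i$, where $g=\hat Z(q)-\kappa(1-T)\mathbf 1$.

Take $\alpha\in\{1,\infty\}$, and let $W=\max_dd\cdot g/h(d)$, where $d$ ranges over mixtures of the three mutants. Suppose that $W\ge\kappa$ and $0<T\le1/2$. Under BR, all best replies are mutants, so $\dot T=1-T$. Under BNN, $\dot T\ge\kappa T^2(1-T)-\kappa T^4\ge\kappa T^2/4$. In both cases $\dot q=\nu(d-q)$, with $\nu>0$ and $d$ a maximizer. As in the proof of Theorem 4.2, almost everywhere,
$$h(d)\,\dot W=\nu\big(\tfrac12|d-q|^2-d\cdot\hat Z(q)\big)+\kappa\dot T .$$
If also $W\le2\kappa$, then $\max_i\hat Z_i(q)\le3\kappa$, so every $q_i$ is at least $1/4$. Some $\hat Z_i(q)$ is nonpositive, and the corresponding $d_i$ is zero. Thus $\frac12|d-q|^2\ge1/32>3\kappa$, and $\dot W>0$.

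Start at $(1-m)e_0+me_1$ with $m>0$ small, where $W\ge1-\kappa$. Then $W$ stays at least $2\kappa$, and $T$ increases until it reaches $1/2$. ∎

## 6 Discussion

It has long been known that an ESS need not be stable under arbitrary dynamics that respond to payoffs (Friedman, 1991). Hofbauer and Sandholm (2009) identified structural conditions on revision protocols that rule out such failures in stable games, and Zusai (2018) interpreted them through agents' net gains from switching. In those results, and in Sandholm (2010), the BNN and Smith dynamics behave alike.

Our results show that this agreement ends at non-regular ESS. Evolutionary stability in a matrix game always suffices for BNN and BR, as it does for the replicator dynamics. For the Smith dynamics it does not, and four strategies are necessary and sufficient for a failure. For BR in matrix games, our argument is a short variation on Hofbauer's; the substance of Theorem 4.2 lies in the case of finite $\alpha$.

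We have not optimized the payoffs in the counterexample, and it would be interesting to find one with small entries. It also remains to determine whether Theorem 4.2 extends from power protocols to all separable excess payoff dynamics.

## References

- G. W. Brown and J. von Neumann (1950). Solutions of games by differential equations. *Annals of Mathematics Studies* 24, 73–79.
- D. Friedman (1991). Evolutionary games in economics. *Econometrica* 59, 637–666.
- I. Gilboa and A. Matsui (1991). Social stability and equilibrium. *Econometrica* 59, 859–867.
- J. Hofbauer (2000). From Nash and Brown to Maynard Smith: equilibria, dynamics and ESS. *Selection* 1, 81–88.
- J. Hofbauer and W. H. Sandholm (2009). Stable games and their dynamics. *Journal of Economic Theory* 144, 1665–1693.
- J. Hofbauer, P. Schuster and K. Sigmund (1979). A note on evolutionary stable strategies and game dynamics. *Journal of Theoretical Biology* 81, 609–612.
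- J. Hofbauer and K. Sigmund (2003). Evolutionary game dynamics. *Bulletin of the American Mathematical Society* 40, 479–519.
- J. Maynard Smith and G. R. Price (1973). The logic of animal conflict. *Nature* 246, 15–18.
- W. H. Sandholm (2010). Local stability under evolutionary game dynamics. *Theoretical Economics* 5, 27–50.
- M. J. Smith (1984). The stability of a dynamic model of traffic assignment: an application of a method of Lyapunov. *Transportation Science* 18, 245–252.
- P. D. Taylor and L. B. Jonker (1978). Evolutionarily stable strategies and game dynamics. *Mathematical Biosciences* 40, 145–156.
- E. C. Zeeman (1980). Population dynamics from game theory. In *Global Theory of Dynamical Systems*, Lecture Notes in Mathematics 819, 471–497.
- D. Zusai (2018). Net gains in evolutionary dynamics: a unifying and intuitive approach to dynamic stability. arXiv:1805.04898.
- D. Zusai (2020). On forward invariance in Lyapunov stability theorem for local stability. arXiv:2006.04280.
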